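\documentclass[12pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{sperner}{Sperner's lemma}
\numberwithin{equation}{section}
\newcommand{\nul}{\text{\o}}

\begin{document}
\title{Stable matching with complementary preferences:\\ a proof by counting colours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang (2022a) showed that a many-to-one market has a stable matching when firms' preferences are complementary and their acceptable sets form a balanced matrix. This paper gives a short and finite proof. Sperner's lemma selects a list of teams, exchanges of two colours split the list into matchings, and a count shows that one of them is stable. We use no fractional matchings, no form of Scarf's lemma, and no polyhedral integrality theorem. The argument also yields both of Huang's generalizations.
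\end{abstract}

\section{Introduction}

A matching of workers to firms is stable when no firm and group of workers wish to leave it together. Deferred acceptance finds such a matching when firms regard workers as substitutes (Gale and Shapley, 1962; Roth and Sotomayor, 1990). When firms regard workers as complements, there may be none. Consider $m$ firms and $m$ workers placed around a ring, with indices taken modulo $m$:
\begin{equation}\label{ring}
f_i:\ \{w_i,w_{i+1}\}\succ\emptyset
\qquad\qquad
w_i:\ f_i\succ f_{i-1}\succ\nul .
\end{equation}
For $m=3$, at most one firm can hire its pair, and the next firm then blocks. For $m=4$, it is stable to let $f_1$ and $f_3$ hire their pairs.

Huang (2022a) proved that odd cycles of this kind are the only obstacle: complementary preferences admit a stable matching whenever the acceptable sets form a \textbf{balanced} matrix. That proof splits each firm into several firms and then makes workers divisible. It obtains a stable fractional matching from the continuum theorem of Che, Kim and Kojima (2019), and rounds it using the transformations of Huang (2023a) and the integrality theorem of Fulkerson, Hoffman and Oppenheim (1974).

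We prove the same theorem by counting. Call a firm together with one of its acceptable sets a team, and let $n$ be the number of teams. We find a list of teams, with repetitions, that splits into more than $n^2$ families of disjoint teams, in such a way that each team blocks at most $n$ of the families. Some family is then blocked by no team, and it is a stable matching.

The complete proof occupies Sections \ref{pf_colour}--\ref{pf_main}. The only result it quotes is the classical lemma of Sperner (1928) for a simplex, which involves neither preferences nor balancedness.

\subsection{Related literature}

The theorem can also be reached through stable matchings in hypergraphs. Our Lemma \ref{lem_dom} is known as a statement, being a special case of the theorem of Boros and Gurvich (1996) on kernels in perfect graphs. It is usually derived from the lemma of Scarf (1967) and an integrality theorem such as that of Lov\'asz (1972); see Aharoni and Holzman (1998), Aharoni and Fleiner (2003), and Bir\'o, Cs\'aji and Schlotter (2025). Huang (2023b) applies Scarf's lemma to many-to-one markets. These derivations are brief only because two substantial theorems are quoted.

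The closest work, and the simplest earlier proof we know, is that of Kir\'aly and Pap (2009). They replace Scarf's lemma by a version of Sperner's lemma for the facets of an unbounded polyhedron, which has to be derived from the classical one. They then rely on the description of the stable set polytope of a perfect graph to obtain an integral solution. Our labelling rule is their rule for facets, transferred to lists of teams. Our contribution is to apply it directly on the integer grid and to finish with the pigeonhole principle. The grid supplies the integer multiplicities that a colouring needs, and the count absorbs the error of the grid. This removes both the polyhedral form of Sperner's lemma and the integrality theorem. Balancedness enters through a single exchange of two colours.

Three other ideas are borrowed. Lemma \ref{lem_colour} is Berge's edge-colouring theorem for balanced hypergraphs (see Berge, 1989, Chapter 5). We prove it by the exchange argument that K\H{o}nig (1916) used for bipartite graphs; see de Werra (2005) for such exchanges in hypergraphs. The device of repeating edges and colouring the copies appears in Lov\'asz (1972). Finally, the way workers rank two teams of one firm is due to Kominers (2010), and it also underlies the firm decomposition of Huang (2022a).

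Cs\'aji (2026) showed that finding a stable matching in a balanced hypergraph is PPAD-complete. One should therefore not expect an efficient procedure like deferred acceptance to replace Sperner's lemma.

Section \ref{sec_model} sets up the model. Section \ref{sec_result} states the results and explains the method. Section \ref{sec_app} applies the method to firm-worker hypergraphs. The Appendix contains the proofs of the results of Section \ref{sec_result}.

\section{Model}\label{sec_model}

We use the model of Huang (2022a). Let $F$ and $W$ be finite sets of firms and workers, and let $\nul$ stand for unemployment. Worker $w$ has a strict linear order $\succ_w$ on $F\cup\{\nul\}$, and firm $f$ has a strict linear order $\succ_f$ on the subsets of $W$. The weak orders are written $\succeq_w$ and $\succeq_f$.

Let $Ch_f(S)$ be $f$'s favourite subset of $S$. A nonempty set $S$ is \textbf{acceptable} to $f$ if $Ch_f(S)=S$. Thus $f$ prefers an acceptable set to each of its proper subsets, and every nonempty set of the form $Ch_f(S)$ is acceptable.

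\begin{definition}
A \textbf{matching} $\mu$ gives each worker $w$ an employer $\mu(w)\in F\cup\{\nul\}$. We write $\mu(f)=\{w:\mu(w)=f\}$. The matching is \textbf{individually rational} if $\mu(w)\succeq_w\nul$ for every $w\in W$ and $Ch_f(\mu(f))=\mu(f)$ for every $f\in F$. A firm $f$ and a set $S\subseteq W$ \textbf{block} $\mu$ if $S\succ_f\mu(f)$ and $f\succeq_w\mu(w)$ for every $w\in S$. An individually rational matching that is not blocked is \textbf{stable}.
\end{definition}

\begin{definition}
The preference of $f$ is \textbf{complementary} if $Ch_f(S)\subseteq Ch_f(S')$ whenever $S\subseteq S'$.
\end{definition}

If $S$ and $S'$ are acceptable to such a firm, then $Ch_f(S\cup S')$ contains both of them. Hence
\begin{equation}\label{union}
\text{\emph{a union of sets acceptable to $f$ is acceptable to $f$.}}
\end{equation}

\section{Result}\label{sec_result}

Section \ref{sec_exist} states the theorem and Section \ref{sec_sketch} describes its proof. Sections \ref{sec_prim} and \ref{sec_add} treat the two generalizations.

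\subsection{Existence theorem}\label{sec_exist}

The matrix formed by a collection of sets of workers has one row for each worker and has the indicator vectors of the sets as its columns. It is \textbf{balanced} if no square submatrix of odd order has exactly two 1s in every row and every column. Deleting columns preserves balancedness.

\begin{theorem}[Huang, 2022a]\label{thm_main}
Suppose that every firm's preference is complementary and that the acceptable sets of all firms form a balanced matrix. Then the market has a stable matching.
\end{theorem}

\subsection{Sketch of the proof}\label{sec_sketch}

Balancedness is used only in the following lemma.

\begin{lemma}\label{lem_colour}
Consider a finite list of nonempty sets of workers, with repetitions allowed, whose distinct sets form a balanced matrix. If each worker lies in at most $k$ entries, where $k\geq1$, then the entries can be coloured with $k$ colours so that entries of the same colour are disjoint.
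\end{lemma}

A \textbf{team system} is a finite set $T$ of teams in which each team has a nonempty set of workers as its members, and each worker $w$ has a strict linear order $>_w$ on the teams containing her. Two teams may have the same members. A family $M\subseteq T$ \textbf{dominates} a team $t$ if some member $w$ of $t$ belongs to a team $s\in M$ with $s\geq_w t$.

\begin{lemma}\label{lem_dom}
If the member sets of a team system form a balanced matrix, then some family of pairwise disjoint teams dominates every team.
\end{lemma}

To prove this, we label each long list of teams as follows.
\begin{equation}\label{rule}
\begin{gathered}
\text{\emph{Pick a worker who lies in the most entries of the list.}}\\
\text{\emph{The label is her worst team among those entries.}}
\end{gathered}
\end{equation}
Sperner's lemma gives nearly identical lists that carry all the labels. We colour their common part by Lemma \ref{lem_colour}. The worker responsible for label $t$ meets almost every colour, always in a team that she ranks at least as high as $t$. So almost every colour class dominates $t$, and some class dominates all teams.

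In a market, the teams are the pairs $(f,S)$ such that $S$ is acceptable to $f$ and $f\succ_w\nul$ for all $w\in S$. The members of $(f,S)$ are the workers in $S$. They rank their teams by
\begin{equation}\label{order}
(f,S)>_w(f',S')\quad\text{if}\quad f\succ_w f',\quad\text{or}\quad f=f'\text{ and }S\succ_f S'.
\end{equation}
By (\ref{union}), the family of Lemma \ref{lem_dom} contains at most one team of each firm, and domination then amounts to stability.

\begin{example}
Take market (\ref{ring}) with $m=4$, and let $t_i=(f_i,\{w_i,w_{i+1}\})$. Let $y$ be the list with $a$ copies of every team. After adding one more copy of $t_i$, we may pick $w_{i+1}$ in (\ref{rule}) and obtain the label $t_i$. So four neighbouring lists carry all the labels, and their common part is $y$. Each worker lies in $2a$ entries of $y$, and $y$ splits into $2a$ colour classes: $a$ copies of $\{t_1,t_3\}$ and $a$ copies of $\{t_2,t_4\}$. Both families are stable matchings. With $m=3$ the labelling works in the same way but the colouring fails, since all $3a$ entries intersect pairwise.
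\end{example}

\subsection{Primitive acceptable sets}\label{sec_prim}

The \textbf{complementarity graph} $G_f$ has as vertices the workers who belong to some set acceptable to $f$. Two of them are adjacent if they can be named $w$ and $w'$ so that $w\in Ch_f(S\cup\{w'\})\setminus Ch_f(S)$ for some $S\subseteq W$. A set acceptable to $f$ is \textbf{primitive} if it lies in one component of $G_f$.

\begin{theorem}[Huang, 2022a]\label{thm_prim}
Theorem \ref{thm_main} remains true if only the primitive acceptable sets are required to form a balanced matrix.
\end{theorem}

The proof applies Lemma \ref{lem_dom} to the primitive teams.

\subsection{Additive preferences}\label{sec_add}

The preference of $f$ is \textbf{additive} if the union of two disjoint sets acceptable to $f$ is always acceptable to $f$. Our proof of Theorem \ref{thm_main} uses complementarity only through this property, so it also proves the following.

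\begin{theorem}[Huang, 2022a]\label{thm_add}
Theorem \ref{thm_main} remains true with additive preferences in place of complementary ones.
\end{theorem}

\section{Application}\label{sec_app}

Lemma \ref{lem_dom} also gives the result on firm-worker hypergraphs in Huang (2022a,b), where firms' preferences are arbitrary.

\begin{theorem}[Huang, 2022a,b]
Suppose that the sets $\{f\}\cup S$, with $S$ acceptable to $f$, form a balanced matrix with rows indexed by $F\cup W$. Then the market has a stable matching.
\end{theorem}

\begin{proof}
Use the teams of Section \ref{sec_sketch}, but count $f$ as a further member of $(f,S)$, ranking its teams by $\succ_f$. The family $M$ of Lemma \ref{lem_dom} is disjoint, so it has at most one team of each firm and defines an individually rational matching $\mu$. If $\mu$ were blocked, the last paragraph of Section \ref{pf_main} would give a team $(f,R)$ with $R\succ_f\mu(f)$ that is dominated through none of its workers. It is not dominated through $f$ either, a contradiction.
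\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem_colour}}\label{pf_colour}

Given any colouring with $k$ colours, call a worker \emph{settled} if the entries containing her have distinct colours. Suppose $w$ is not settled. We increase the number of colours on her entries while keeping all settled workers settled. Repeating this step settles $w$, and eventually every worker, which proves the lemma.

Two of $w$'s entries share a colour, say red. Since she lies in at most $k$ entries, another colour, say blue, is on none of them. Form a graph on the red and blue entries by joining two entries when they share a settled worker. Every edge joins a red entry to a blue one.

No path joins two different entries containing $w$. Otherwise let $S_1,\dots,S_m$ be a shortest such path, and let $u_i\in S_i\cap S_{i+1}$ be settled. Both ends are red, so $m$ is odd and $m\geq3$. Among the entries of the path, $w$ lies only in $S_1$ and $S_m$, by minimality. Each $u_i$ lies only in $S_i$ and $S_{i+1}$, because she has just one red and one blue entry. So the rows $u_1,\dots,u_{m-1},w$ and the columns $S_1,\dots,S_m$ form the incidence matrix of an odd cycle. In particular these workers are distinct, as are these sets, and balancedness is violated.

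Now exchange red and blue in the component of one red entry of $w$. She gains blue and keeps red. A settled worker stays settled: if she has both a red and a blue entry, they are adjacent, so both change or neither does. \qed

\subsection{Proof of Lemma \ref{lem_dom}}\label{pf_dom}

We use the lemma of Sperner (1928) for the standard triangulation of a simplex (see Kuhn, 1968).\footnote{This triangulation cuts the simplex $\{x\geq0:\sum_t x_t=N\}$ along all hyperplanes on which a sum of consecutive coordinates is an integer. Its vertices are the integer points, and each coordinate varies by at most one on each cell. The points $x^t$ are the vertices of a fully labelled cell.}

\begin{sperner}
Let $T$ be a nonempty finite set, let $N$ be a positive integer, and let $X$ be the set of nonnegative integer vectors $(x_t)_{t\in T}$ with sum $N$. Suppose each $x\in X$ is labelled by some $t\in T$ with $x_t>0$. Then there are points $x^t\in X$, one for each $t\in T$, such that $x^t$ has label $t$ and any two of these points differ by at most one in each coordinate.
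\end{sperner}

We may assume $n=|T|\geq1$. Take $N=n^3+2n$, and regard $x\in X$ as a list with $x_t$ copies of team $t$. A worker's \emph{load} in a list is the number of entries containing her. Label each list by rule (\ref{rule}), breaking ties between workers arbitrarily. The label of a list occurs in that list, so Sperner's lemma gives lists $x^t$. Let $w_t$ be the worker picked for $x^t$.

Let $y$ be the coordinatewise minimum of the lists $x^t$. Each $x^t$ consists of $y$ and at most $n$ further entries. Let $k$ be the largest load in $y$. Since $y$ has at least $n^3+n$ entries, some team occurs in it more than $n^2$ times, and so $k>n^2$. By Lemma \ref{lem_colour}, $y$ splits into $k$ colour classes, each a family of pairwise disjoint teams.

Fix a team $t$. The load of $w_t$ in $x^t$ is the largest there, hence at least $k$. So she lies in at least $k-n$ entries of $y$. These entries have distinct colours, and by (\ref{rule}) she ranks each of them at least as high as $t$. Thus at most $n$ classes fail to dominate $t$. Summing over $t$, at most $n^2<k$ classes fail to dominate some team. Any remaining class is the required family. \qed

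\subsection{Proof of Theorems \ref{thm_main} and \ref{thm_add}}\label{pf_main}

Apply Lemma \ref{lem_dom} to the teams of the market, ordered by (\ref{order}), and let $M$ be the resulting family.

Suppose $M$ contains two teams $(f,S)$ and $(f,S')$ of one firm. They are disjoint, so $S\cup S'$ is acceptable to $f$ by (\ref{union}) or by additivity, and $f$ prefers it to both $S$ and $S'$. Then $(f,S\cup S')$ is a team that each of its members ranks above her team in $M$. It is not dominated, a contradiction. We may therefore define $\mu$ by $\mu(f)=S$ for $(f,S)\in M$, leaving all other firms and workers unmatched. By the definition of teams, $\mu$ is individually rational.

Suppose $f$ and $S$ block $\mu$, and put $R=Ch_f(S)$. Then $R\succeq_f S\succ_f\mu(f)\succeq_f\emptyset$, so $R$ is acceptable to $f$. Every $w\in R$ has $f\succeq_w\mu(w)\succeq_w\nul$, so $(f,R)$ is a team. Each employed member of $R$ ranks $(f,R)$ above her team in $M$: either $f\succ_w\mu(w)$, or she works for $f$ and $R\succ_f\mu(f)$. So $(f,R)$ is not dominated, a contradiction. Hence $\mu$ is stable. \qed

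\subsection{Proof of Theorem \ref{thm_prim}}

Apply Lemma \ref{lem_dom} to the teams $(f,S)$ with $S$ primitive for $f$, ordered by (\ref{order}), and let $M$ be the resulting family. Let $\mu(f)$ be the union of the sets $S$ with $(f,S)\in M$, leaving all other workers unmatched. By (\ref{union}), $\mu$ is individually rational.

Suppose $f$ and $S$ block $\mu$. Then $Ch_f(S)\succ_f\mu(f)=Ch_f(\mu(f))$, so there is a worker $w^*\in Ch_f(S)\setminus\mu(f)$. The set $R=Ch_f(S)\cup\mu(f)$ is acceptable to $f$ by (\ref{union}). Let $K$ be the component of $w^*$ in $G_f$, and put $P=R\cap K$. Delete the workers of $R\setminus K$ from $R$ one at a time. None of them is adjacent to a worker of $P$, so $f$ continues to choose all of $P$ after each deletion. Hence $P$ is a primitive acceptable set. Every $w\in P$ has $f\succeq_w\mu(w)\succeq_w\nul$, so $(f,P)$ is one of our teams.

Let $w\in P$ belong to $(g,Q)\in M$. If $g\neq f$, then $f\succ_w g$. If $g=f$, then $Q$ is primitive and meets $K$, so $Q\subseteq\mu(f)\cap K\subseteq P\setminus\{w^*\}$ and $P\succ_f Q$. In both cases $(f,P)>_w(g,Q)$. So $(f,P)$ is not dominated, a contradiction. \qed

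\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\small
\item Aharoni, R. and T. Fleiner (2003). On a lemma of Scarf. \emph{Journal of Combinatorial Theory B} 87, 72--80.
\item Aharoni, R. and R. Holzman (1998). Fractional kernels in digraphs. \emph{Journal of Combinatorial Theory B} 73, 1--6.
\item Berge, C. (1989). \emph{Hypergraphs: Combinatorics of Finite Sets}. North-Holland.
\item Bir\'o, P., G. Cs\'aji and I. Schlotter (2025). Stable hypergraph matching in unimodular hypergraphs. arXiv:2502.08827.
\item Boros, E. and V. Gurvich (1996). Perfect graphs are kernel solvable. \emph{Discrete Mathematics} 159, 35--55.
\item Che, Y.-K., J. Kim and F. Kojima (2019). Stable matching in large economies. \emph{Econometrica} 87, 65--110.
\item Cs\'aji, G. (2026). Finding integral stable matchings is PPAD-complete: unimodular hypergraphs, network $b$-matchings, and kernels in perfect graphs. arXiv:2611.28976.
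\item de Werra, D. (2005). Hypergraph coloring by bichromatic exchanges. In \emph{Graph Theory and Combinatorial Optimization}, 255--264. Springer.
\item Fulkerson, D. R., A. J. Hoffman and R. Oppenheim (1974). On balanced matrices. \emph{Mathematical Programming Study} 1, 120--132.
\item Gale, D. and L. S. Shapley (1962). College admissions and the stability of marriage. \emph{American Mathematical Monthly} 69, 9--15.
\item Huang, C. (2022a). Two-sided matching with firms' complementary preferences. arXiv:2205.05599.
\item Huang, C. (2022b). Firm-worker hypergraphs. arXiv:2211.06887.
\item Huang, C. (2023a). Stable matching: an integer programming approach. \emph{Theoretical Economics} 18, 37--63.
\item Huang, C. (2023b). Concave many-to-one matching. arXiv:2309.04181.
\item Kir\'aly, T. and J. Pap (2009). A note on kernels and Sperner's Lemma. \emph{Discrete Applied Mathematics} 157, 3327--3331.
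\item Kominers, S. D. (2010). Matching with preferences over colleagues solves classical matching. \emph{Games and Economic Behavior} 68, 773--780.
\item K\H{o}nig, D. (1916). \"Uber Graphen und ihre Anwendung auf Determinantentheorie und Mengenlehre. \emph{Mathematische Annalen} 77, 453--465.
\item Kuhn, H. W. (1968). Simplicial approximation of fixed points. \emph{Proceedings of the National Academy of Sciences} 61, 1238--1242.
\item Lov\'asz, L. (1972). Normal hypergraphs and the perfect graph conjecture. \emph{Discrete Mathematics} 2, 253--267.
\item Roth, A. E. and M. Sotomayor (1990). \emph{Two-Sided Matching}. Cambridge University Press.
\item Scarf, H. E. (1967). The core of an $N$ person game. \emph{Econometrica} 35, 50--69.
\item Sperner, E. (1928). Neuer Beweis f\"ur die Invarianz der Dimensionszahl und des Gebietes. \emph{Abhandlungen aus dem Mathematischen Seminar der Universit\"at Hamburg} 6, 265--272.
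\end{list}

\end{document}
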